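\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PrM}{\mathscr{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\title{\Large A short proof of self-similar asymptotics for homoenergetic
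solutions with non-cutoff Maxwell molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study the Boltzmann equation for non-cutoff Maxwell molecules with a linear
drift given by a matrix $A$. Kepka proved that for small $A$ there are smooth
self-similar solutions, that they attract all solutions with a finite moment of
order $p>2$, and that they have any prescribed number of moments if $A$ is small
enough. We give a short, self-contained proof of this theorem. The profile and
its moment bounds come from one fixed point problem for the stationary equation.
Stability and smoothness each follow by evaluating the Fourier transformed
equation at a maximum point. The proof needs no existence theory for the Cauchy
problem, no Povzner inequality and no time-dependent smoothing estimate. It gives
an explicit smallness condition independent of $p$, and convergence without a
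rate for all solutions of finite energy.

\medskip\noindent\textbf{Mathematics Subject Classification:} 35Q20, 82C40, 35C06, 35B50.
\end{abstract}

\tableofcontents

\section{Introduction}

The distribution $F(t,x,v)$ of a dilute gas in $\R^3$ obeys the Boltzmann equation
\begin{equation}\label{eq:BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F).
\end{equation}
For Maxwell molecules the collision rate is independent of the relative speed, and
\[
Q(f,f)(v)=\int_{\R^3}\int_{S^2}b(n\cdot\sigma)\{f(v')f(v_*')-f(v)f(v_*)\}\,d\sigma\,dv_* ,
\]
where
\[
n=\frac{v-v_*}{|v-v_*|},\qquad
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The physical kernel $b$ is not integrable near $\sigma=n$. Kernels with such a
singularity are called non-cutoff kernels, and they are the subject of this paper.

\subsection{Homoenergetic solutions and earlier work}

A solution of \eqref{eq:BE} is homoenergetic if $F(t,x,v)=f(t,v-L(t)x)$ with a
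matrix $L$ satisfying $L'+L^2=0$. These flows go back to Truesdell \cite{Tru}
and Galkin \cite{Gal}. Simple shear leads directly, and several other flows lead
after a change of variables and up to a decaying error, to the modified Boltzmann
equation
\begin{equation}\label{eq:main}
\partial_tf=\Div(Av\,f)+Q(f,f)
\end{equation}
with a constant matrix $A\in\R^{3\times3}$.

For cutoff kernels and small $A$, James, Nota and Vel\'azquez \cite{JNV}
constructed self-similar solutions of \eqref{eq:main}. Bobylev, Nota and
Vel\'azquez \cite{BNV} proved their uniqueness and stability by the Fourier
method of \cite{Bob88}. Bobylev \cite{Bob21} announced explicit smallness
conditions for these results. Duan and Liu \cite{DL} obtained regularity for weak
shear by expanding around a Maxwellian, and inelastic collisions are treated in
\cite{CCDL}.

The non-cutoff case is due to Kepka \cite{Kep}, and we know of no other proof.
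That proof first solves the Cauchy problem and then finds the profile as a fixed
point of the flow, using Povzner estimates. Stability is transferred from cutoff
approximations of the flow and uses uniform bounds on the moment of order $p$.
Smoothness is deduced from a smoothing theorem for the flow, adapted from
Morimoto and Yang \cite{MY}, which rests on coercivity, weighted $L^2$ and
entropy estimates. Our aim is to prove the main theorem of \cite{Kep} without
these steps.

\subsection{Overview and main result}

\paragraph{Notation.}
Let $\PrM_p$ be the set of probability measures on $\R^3$ with a finite moment of
order $p$. We write $\pair{\psi}{f}=\int\psi\,df$ and
$\F[f](k)=\pair{e^{-ik\cdot v}}{f}$, and $X_\#f$ is the image of $f$ under a map
$X$. Weak convergence is tested against bounded continuous functions. The space
$C_b^2$ consists of the $C^2$ functions that are bounded together with their
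first two derivatives. For matrices, $\norm{\cdot}$ is the operator norm and
$|\cdot|$ is the Frobenius norm. The norm $\sum_{ij}|A_{ij}|$ used in \cite{Kep}
dominates $\norm A$, so smallness in that norm implies smallness in ours.

\paragraph{Assumption on the kernel.}
As in \cite{Kep}, $b:[-1,1)\to[0,\infty)$ is measurable and locally bounded, and
for some $s\in(0,1)$ and $K_b>0$
\begin{equation}\label{eq:sing}
\theta^{1+2s}\sin\theta\,b(\cos\theta)\to K_b\qquad\text{as }\theta\to0 .
\end{equation}
In integrals over $S^2$, $\theta$ is the angle with $b=b(\cos\theta)$. As usual,
these integrals are taken first over the circles $\theta=\text{const}$ and then
over $\theta$. We set
\[
\kappa:=\frac14\int_{S^2}b\,\sin^2\theta\,d\sigma\in(0,\infty),
\]
and define a linear operator on symmetric $3\times3$ matrices by
\[
\A\Sigma:=-A\Sigma-\Sigma A^\top-3\kappa\Big(\Sigma-\frac{\tr\Sigma}3I\Big).
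\]

\paragraph{Main result.}
The collision operator acts on test functions by
\[
\pair{\psi}{Q(f,f)}:=\pair{G_b\psi}{f\otimes f},\qquad
G_b\psi(v,v_*):=\frac12\int_{S^2}b(n\cdot\sigma)
\{\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\}\,d\sigma .
\]

\begin{defi}\label{def:weak}
A family $(f_t)_{t\ge0}\subset\PrM_2$ is a weak solution of \eqref{eq:main} if,
for every $\psi\in C_b^2$ and $t\ge0$, the following time integral exists and
\begin{equation}\label{eq:weak}
\pair\psi{f_t}=\pair\psi{f_0}+\int_0^t
\big\{\pair{\psi}{Q(f_\tau,f_\tau)}-\pair{Av\cdot\nabla\psi}{f_\tau}\big\}\,d\tau .
\end{equation}
\end{defi}

\begin{defi}[\cite{GTW,TV}]
For $f,g\in\PrM_2$ let
$d_2(f,g):=\sup_{k\ne0}|k|^{-2}\,|\F[f](k)-\F[g](k)|$.
\end{defi}

\begin{thm}\label{thm:main}
Assume $\norm A\le\varepsilon_0:=\kappa/8$.
\begin{enumerate}[(i)]
\item There is exactly one pair $(\bar\beta,\bar N)$ with $\bar\beta\in\R$,
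$\bar N$ symmetric and positive definite, $|\bar N|=1$ and
$\A\bar N=2\bar\beta\bar N$. For every $K\ge0$ there is $f_{st}\in\PrM_4$ with
\begin{equation}\label{eq:moments}
\int v\,f_{st}(dv)=0,\qquad\int v_iv_j\,f_{st}(dv)=K\bar N_{ij},
\end{equation}
such that for every $U\in\R^3$
\begin{equation}\label{eq:selfsim}
f(t,v)=e^{-3\bar\beta t}f_{st}\big(e^{-\bar\beta t}(v-e^{-tA}U)\big)
\end{equation}
is a weak solution of \eqref{eq:main}. If $K=0$, then $f_{st}=\delta_0$. If
$K>0$, then $f(t,\cdot)\in L^1(\R^3)\cap\bigcap_{m\in\N}H^m(\R^3)$.

\item Let $(f_t)$ be a weak solution, let $U=\int v\,f_0(dv)$, and put
\[
\tilde f_t(v):=e^{3\bar\beta t}f_t\big(e^{\bar\beta t}v+e^{-tA}U\big).
\]
There is $K=K(f_0)\ge0$ such that the corresponding profile satisfies
$d_2(\tilde f_t,f_{st})\to0$ as $t\to\infty$. If $f_0\in\PrM_p$ with $p>2$, then
\[
d_2(\tilde f_t,f_{st})\le Ce^{-\lambda t},\qquad
\lambda=\frac{\kappa(p_*-2)}{2p_*},\qquad p_*=\min(p,3),
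\]
with $C=C(f_0,p,A,b)$. For each $K\ge0$, the profile in (i) is unique in $\PrM_2$.

\item Let $M\ge3$ be an integer. If
$\norm A\le\varepsilon_M:=\kappa/(4\lceil M/2\rceil)$, then $f_{st}\in\PrM_M$.
\end{enumerate}
\end{thm}

The changes of variables in (i) and (ii) are understood as images of measures.

\begin{rem}
Since $\PrM_4\subset\PrM_p$ for $2<p\le4$ and $\varepsilon_M\le\varepsilon_0$,
this contains \cite[Theorem 1.3]{Kep}, whose parameter $\alpha$ is $\sqrt K$.
In addition, $\varepsilon_0$ does not depend on $p$, and convergence and
uniqueness hold in $\PrM_2$. The other results of \cite{Kep}, on the Cauchy
problem and on time-dependent drifts, are neither used nor reproved here.
\end{rem}

\begin{rem}
The proof has three parts, each with its own precedents.

\emph{Existence and moments.} We use the integral form of the stationary cutoff
equation from \cite{BNV}, and Schauder's theorem on a set defined by moments, as
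in \cite{JNV,Kep}. We bound the moments of the projections $k\cdot v$ rather than
those of $|v|$. The binomial formula then replaces the Povzner estimate, for all
orders at once and uniformly in the cutoff.

\emph{Stability.} We subtract the quadratic Taylor polynomial from the difference
of two characteristic functions, a device used in \cite{CGT} for $A=0$. The
remainder is compared with one polynomial barrier, directly for the singular
kernel. The pointwise linear bound for the collision term and the use of powers
of $|k|$ as supersolutions come from \cite{BCG,BNV}. The power $|k|^4$ also
appears in \cite{Bob21}, with the slightly better threshold $\kappa/6$, for
cutoff kernels and data with a Taylor remainder $O(|k|^4)$.

\emph{Smoothness.} We evaluate the stationary equation at a maximum of a weighted
characteristic function. The damping term that appears is the one found in
\cite{ADVW} and used in \cite{MY}. Pointwise Fourier bounds were propagated in
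time in \cite{CGT,DFT}. For maximum principles in the velocity variable, see
\cite{GPV,Sil}.
\end{rem}

Section~\ref{sec:prelim} collects the basic identities and the elementary
properties of weak solutions. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\section{Basic properties of the modified Boltzmann equation}\label{sec:prelim}

\subsection{The collision operator in Fourier space}

For $k\ne0$ and $\sigma\in S^2$ put $\hat k=k/|k|$ and $k_\pm=(k\pm|k|\sigma)/2$.
With $\cos\theta=\hat k\cdot\sigma$ we have
\begin{equation}\label{eq:kpm}
k_++k_-=k,\qquad|k_+|=|k|\cos\tfrac\theta2,\qquad|k_-|=|k|\sin\tfrac\theta2,\qquad
\int_{S^2}b\,|k_+|^2|k_-|^2d\sigma=\kappa|k|^4 .
\end{equation}
We abbreviate $u_\pm=u(k_\pm)$. The following lemma is classical, and its second
part is Bobylev's identity \cite{Bob88}.

\begin{lem}\label{lem:collision}
\begin{enumerate}[(i)]
\item If $\psi\in C^2$ has a bounded Hessian, then $G_b\psi$ is continuous and
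\begin{equation}\label{eq:G}
|G_b\psi(v,v_*)|\le\norm{D^2\psi}_\infty|v-v_*|^2\int_{S^2}|b|\sin^2\tfrac\theta2\,d\sigma .
\end{equation}
This also holds for kernels that change sign.
\item Let $V,V_*$ be independent with law $f\in\PrM_2$, and let $h\in C^2(\R)$
have bounded second derivative. Then
\begin{equation}\label{eq:bob}
\pair{h(k\cdot v)}{Q(f,f)}=\int_{S^2}b(\hat k\cdot\sigma)
\{\E\,h(k_+\cdot V+k_-\cdot V_*)-\E\,h(k\cdot V)\}\,d\sigma .
\end{equation}
If $b$ is bounded, define the measure $Q^+(f,f)$ by
$\pair\psi{Q^+(f,f)}=\iiint b\,\psi(v')\,d\sigma\,df\,df$. Then, for every
continuous $h$ that is nonnegative or grows at most quadratically,
\begin{equation}\label{eq:bobplus}
\pair{h(k\cdot v)}{Q^+(f,f)}=\int_{S^2}b(\hat k\cdot\sigma)\,
\E\,h(k_+\cdot V+k_-\cdot V_*)\,d\sigma .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vector $y=v'-v=v_*-v_*'$ has length $|v-v_*|\sin\frac\theta2$, and its mean
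over a circle $\theta=\text{const}$ is $-(v-v_*)\sin^2\frac\theta2$. The braces in
$G_b\psi$ equal $(\nabla\psi(v)-\nabla\psi(v_*))\cdot y$ up to an error of at most
$\norm{D^2\psi}_\infty|y|^2$. Their mean over the circle is therefore bounded by
$2\norm{D^2\psi}_\infty|v-v_*|^2\sin^2\frac\theta2$. This mean is continuous in
$(v,v_*)$, so dominated convergence completes the proof.

(ii) We have $2k\cdot v'=k\cdot(v+v_*)+|k||v-v_*|\,\hat k\cdot\sigma$. Change the
variable $\sigma$ by a reflection that exchanges $n$ and $\hat k$. The circle
$n\cdot\sigma=\cos\theta$ becomes $\hat k\cdot\sigma=\cos\theta$, while
$k\cdot v'$ becomes $k_+\cdot v+k_-\cdot v_*$ and $k\cdot v_*'$ becomes
$k_-\cdot v+k_+\cdot v_*$. Now integrate over $\theta$ and against $f\otimes f$.
\end{proof}

With $h(x)=e^{-ix}$ and $\varphi=\F[f]$, the right side of \eqref{eq:bob} is
\[
\hat Q(\varphi)(k):=\int_{S^2}b\,\{\varphi_+\varphi_--\varphi(k)\}\,d\sigma .
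\]
For a symmetric matrix $\Sigma$ write $q_\Sigma(k)=\Sigma k\cdot k$. If $f$ has
covariance matrix $\Sigma$, then $h(x)=x^2$ gives
\begin{equation}\label{eq:second}
\pair{(k\cdot v)^2}{Q(f,f)}=\Lin q_\Sigma(k),\qquad\text{where}\quad
\Lin u(k):=\int_{S^2}b\,\{u_++u_--u(k)\}\,d\sigma .
\end{equation}
We only need two values of $\Lin$:
\begin{equation}\label{eq:L}
\Lin q_\Sigma=-3\kappa\Big(q_\Sigma-\frac{\tr\Sigma}3|k|^2\Big),\qquad
\Lin|k|^4=-2\kappa|k|^4 .
\end{equation}
For the first, note that
$q_\Sigma(k_+)+q_\Sigma(k_-)-q_\Sigma(k)=\frac12|k|^2(q_\Sigma(\sigma)-q_\Sigma(\hat k))$
and that the mean of $q_\Sigma(\sigma)$ over a circle is
$q_\Sigma(\hat k)\cos^2\theta+\frac12(\tr\Sigma-q_\Sigma(\hat k))\sin^2\theta$.
The second follows from $|k_+|^4+|k_-|^4=|k|^4-2|k_+|^2|k_-|^2$ and \eqref{eq:kpm}.

\subsection{The second moment operator}

\begin{lem}\label{lem:eigen}
Let $\norm A\le\kappa/8$. There is exactly one pair $(\bar\beta,\bar N)$ as in
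Theorem~\ref{thm:main}~(i), and $|\bar\beta|\le\norm A$. For each symmetric
$\Sigma$ there is $K\in\R$ with
\begin{equation}\label{eq:gap}
e^{t(\A-2\bar\beta)}\Sigma=K\bar N+O(e^{-2\kappa t}),\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Write $\A=-3\kappa\Pi+P$, where $\Pi$ is the orthogonal projection onto traceless
matrices. The operator $P$ has norm at most $2\norm A\le\kappa/4$ with respect to
$|\cdot|$. As $\Pi$ is self-adjoint, the spectrum of $-3\kappa\Pi+\tau P$,
$0\le\tau\le1$, lies in the two disjoint closed discs of radius $2\norm A$ around
$0$ and $-3\kappa$. By continuity in $\tau$, the first disc contains exactly one
eigenvalue $2\bar\beta$ of $\A$, counted with algebraic multiplicity. It is real
because $\A$ is real. The other eigenvalues have real part at most
$2\bar\beta-5\kappa/2$.

Let $\bar N$ be a real eigenvector for $2\bar\beta$ with $|\bar N|=1$ and
$\tr\bar N\ge0$. Then \eqref{eq:gap} holds. From
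$(3\kappa+2\bar\beta)\Pi\bar N=\Pi P\bar N$ we get $|\Pi\bar N|\le1/11$. Hence
$\bar N=aI+\Pi\bar N$ with $a>1/2$, and $\bar N$ is positive definite. Finally,
if $\A\Sigma=\mu\Sigma$ with $\Sigma$ positive definite, then
$|\mu|\tr\Sigma=2|\tr(A\Sigma)|\le2\norm A\tr\Sigma$. So $\mu=2\bar\beta$, which
proves uniqueness.
\end{proof}

From now on $\norm A\le\kappa/8$ and $B:=A+\bar\beta I$. Then
$\norm B\le2\norm A\le\kappa/4$ and $q_{\bar N}(k)\le|k|^2$, and \eqref{eq:L} gives
\begin{equation}\label{eq:quad}
(\Lin-B^\top k\cdot\nabla)\,q_\Sigma=q_{(\A-2\bar\beta)\Sigma},\qquad
\text{in particular}\quad\Lin q_{\bar N}=B^\top k\cdot\nabla q_{\bar N}.
\end{equation}

\subsection{Weak solutions in self-similar variables}

\begin{lem}\label{lem:weak}
Let $(f_t)$ be a weak solution and let $\tilde f_t$ be as in
Theorem~\ref{thm:main}~(ii). Then $\tilde f_t$ has mean zero and covariance
$\Sigma_t=e^{t(\A-2\bar\beta)}\Sigma_0$. The function
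$\varphi(t,k)=\F[\tilde f_t](k)$ is $C^1$ on $[0,\infty)\times\R^3$, its Hessian
in $k$ is jointly continuous, and
\begin{equation}\label{eq:fourier}
\D\varphi=\hat Q(\varphi),\qquad\D:=\partial_t+B^\top k\cdot\nabla .
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1.} Suppose that $E(t):=\pair{|v|^2}{f_t}$ is bounded on a compact
interval $\mathcal J$. Let $\psi\in C^2$ have a bounded Hessian, and let
$\chi\in C_c^\infty$ equal $1$ near $0$. The functions $\psi\,\chi(\cdot/R)$,
$R\ge1$, have uniformly bounded Hessians. By \eqref{eq:G} and dominated
convergence, \eqref{eq:weak} holds for $\psi$ between any two times in
$\mathcal J$. Taking $\psi=|v|^2$, for which $G_b\psi=0$, we obtain
\begin{equation}\label{eq:energy}
E(t)\le e^{2\norm A|t-t'|}E(t'),\qquad t,t'\in\mathcal J .
\end{equation}

\textit{Step 2.} Definition~\ref{def:weak} does not require $E$ to be locally
bounded, but this is automatic. Fix $T>0$, and let $Z$ be the closed set of times
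near which $E|_{[0,T]}$ is unbounded. If the interior of a compact interval
$\mathcal J\subset[0,T]$ misses $Z$, then $E$ is bounded in this interior by
\eqref{eq:energy}. It is finite at the endpoints, so \eqref{eq:energy} holds on
all of $\mathcal J$. Also, $E$ is lower semicontinuous, being a supremum of
continuous functions $\pair\psi{f_t}$ with $\psi\in C_b^2$. If $Z\ne\emptyset$,
Baire's theorem gives an interval $\mathcal I$, open in $[0,T]$ and meeting $Z$,
such that $E$ is bounded on $\mathcal I\cap Z$. Every other point of $\mathcal I$
is joined to $\mathcal I\cap Z$ by an interval whose interior misses $Z$. Hence
$E$ is bounded on $\mathcal I$, a contradiction. Thus $Z=\emptyset$.

\textit{Step 3.} By Step 1 we may now test with $v_i$ and $(k\cdot v)^2$. Using
\eqref{eq:second} and \eqref{eq:L}, we find that $f_t$ has mean $U_t=e^{-tA}U$
and covariance $e^{t\A}\Sigma_0$. Since $E$ is continuous, so is
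$t\mapsto(1+|v|^2)f_t$ in the weak topology. Therefore $\F[f_t](k)$, its first
two derivatives in $k$, and $\pair{e^{-ik\cdot v}}{Q(f_t,f_t)}$ are jointly
continuous in $(t,k)$. Testing with $e^{-ik\cdot v}$ shows that $\F[f_t](k)$ is
$C^1$ and solves \eqref{eq:fourier} with $A$ in place of $B$. Finally,
$\varphi(t,k)=e^{i\xi\cdot U_t}\F[f_t](\xi)$ with $\xi=e^{-\bar\beta t}k$. The
operator $\hat Q$ commutes with dilations and with multiplication by
$e^{i\xi\cdot U_t}$, so the chain rule gives \eqref{eq:fourier}.
\end{proof}

\section{Self-similar profiles and convergence towards them}\label{sec:proof}

The profiles are solutions of the stationary equation
\begin{equation}\label{eq:stat}
\pair{Bv\cdot\nabla\psi}{f}=\pair\psi{Q(f,f)}\qquad\text{for all }\psi\in C_b^2 .
\end{equation}
For $\Phi=\F[f]$ this equation implies
\begin{equation}\label{eq:statF}
B^\top k\cdot\nabla\Phi=\hat Q(\Phi).
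\end{equation}
We first solve \eqref{eq:stat}. Smoothness and stability then follow from maximum
principles for \eqref{eq:statF} and \eqref{eq:fourier}.

\subsection{Existence and smoothness of the profile}

\begin{pro}\label{pro:exist}
Let $J\ge2$ be an integer and $\norm A\le\kappa/(4J)$. Then \eqref{eq:stat} has a
solution $f\in\PrM_{2J}$ with mean zero and covariance $\bar N$.
\end{pro}

\begin{proof}
Let $\U$ be the set of probability measures $f$ with mean zero and covariance
$\bar N$ such that
\begin{equation}\label{eq:U}
\pair{(k\cdot v)^{2j}}{f}^{1/(2j)}\le2^j|k|\qquad\text{for all }k\in\R^3,\ 1\le j\le J .
\end{equation}
This set is convex. It is weakly compact, because the fourth moments are bounded.
It contains the centred Gaussian with covariance $\bar N$, for which the left
side of \eqref{eq:U} is at most $\sqrt{2j}\,|k|$.

For $\ell\in\N$ let $b_\ell=c_\ell\min(b,\ell)$, with $c_\ell$ chosen so that
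$b_\ell$ has the same constant $\kappa$ as $b$. Then $c_\ell\to1$, and
\eqref{eq:kpm}, \eqref{eq:L} and \eqref{eq:quad} hold for $b_\ell$ with the same
$\bar\beta$ and $\bar N$. The corresponding collision operator is
$Q_\ell(f,f)=Q_\ell^+(f,f)-S_\ell f$, where $S_\ell=\int b_\ell\,d\sigma\ge4\kappa$.
Define the probability measure
\[
T_\ell f:=\int_0^\infty e^{-S_\ell t}\,(e^{-tB})_\#Q_\ell^+(f,f)\,dt .
\]

\textit{Step 1: $T_\ell$ maps $\U$ into itself.} Let $f\in\U$, $2\le j\le J$,
$m=2j$ and $|k|=1$. The variables $X=k_+\cdot V$ and $Y=k_-\cdot V_*$ are
independent and centred, so
\[
\E(X+Y)^m=\E X^m+\E Y^m+\sum_{i=2}^{m-2}\binom mi\,\E X^i\;\E Y^{m-i}.
\]
We estimate the first two terms by \eqref{eq:U}, and the sum by H\"older's
inequality and \eqref{eq:U} with $j-1$ in place of $j$. Since $|k_\pm|\le1$,
\[
\E(X+Y)^m\le2^{jm}\big(|k_+|^4+|k_-|^4\big)+2^m2^{(j-1)m}|k_+|^2|k_-|^2
=2^{jm}\big(1-|k_+|^2|k_-|^2\big).
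\]
By \eqref{eq:bobplus}, \eqref{eq:kpm} and homogeneity,
$\pair{(k\cdot v)^m}{Q_\ell^+(f,f)}\le2^{jm}(S_\ell-\kappa)|k|^m$ for all $k$. As
$|e^{-tB^\top}k|\le e^{t\norm B}|k|$ and $m\norm B\le\kappa$, it follows that
\[
\pair{(k\cdot v)^m}{T_\ell f}\le2^{jm}\,\frac{S_\ell-\kappa}{S_\ell-m\norm B}\,|k|^m
\le2^{jm}|k|^m .
\]
The mean of $T_\ell f$ vanishes by \eqref{eq:bobplus}. By \eqref{eq:second} and
\eqref{eq:quad}, $\pair{(k\cdot v)^2}{Q_\ell^+(f,f)}=(S_\ell+B^\top k\cdot\nabla)q_{\bar N}(k)$.
Therefore
\[
\pair{(k\cdot v)^2}{T_\ell f}
=-\int_0^\infty\frac d{dt}\Big[e^{-S_\ell t}q_{\bar N}(e^{-tB^\top}k)\Big]dt=q_{\bar N}(k).
\]
So $T_\ell f$ has covariance $\bar N$, which also gives \eqref{eq:U} for $j=1$.

\textit{Step 2: the fixed point.} By \eqref{eq:bobplus} and dominated
convergence, pointwise convergence of $\F[f]$ implies that of $\F[T_\ell f]$.
Thus $T_\ell$ is weakly continuous on $\U$. By the Schauder--Tychonoff theorem, a
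continuous self-map of a nonempty compact convex subset of a Hausdorff locally
convex space has a fixed point. Let $f^\ell=T_\ell f^\ell\in\U$. For $\psi\in C_b^2$,
\[
\pair{S_\ell\psi+Bv\cdot\nabla\psi}{f^\ell}
=-\int_0^\infty\frac d{dt}\Big[e^{-S_\ell t}\pair{\psi(e^{-tB}v)}{Q_\ell^+(f^\ell,f^\ell)}\Big]dt
=\pair\psi{Q_\ell^+(f^\ell,f^\ell)} .
\]
This is \eqref{eq:stat} with $Q_\ell$ in place of $Q$.

\textit{Step 3: removing the cutoff.} A subsequence of $f^\ell$ converges weakly
to some $f\in\U$. Since $\int|b_\ell-b|\sin^2\frac\theta2\,d\sigma\to0$, estimate
\eqref{eq:G} gives $\pair\psi{(Q_\ell-Q)(f^\ell,f^\ell)}\to0$. The functions
$G_b\psi$ and $Bv\cdot\nabla\psi$ are continuous and grow at most quadratically,
while the fourth moments of $f^\ell$ are bounded. Hence $f$ satisfies
\eqref{eq:stat}.
\end{proof}

The next proof is the only place where we need $b$ to be singular.

\begin{pro}\label{pro:smooth}
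Let $f\in\PrM_2$ solve \eqref{eq:stat}, with mean zero and positive definite
covariance. Then $\Phi=\F[f]$ satisfies $\sup_k|k|^m|\Phi(k)|<\infty$ for every
$m\ge1$.
\end{pro}

\begin{proof}
For $\delta>0$ let $\omega(k)=|k|^m(1+\delta|k|^2)^{-m}$. The function
$\omega|\Phi|$ vanishes at $0$ and at infinity, so it attains a positive maximum
at some $k\ne0$. We show that $|k|$ is bounded independently of $\delta$.

At this point $\nabla\log|\Phi|=-\nabla\log\omega$, and
$|\nabla\log\omega|\le m/|k|$. Dividing \eqref{eq:statF} by $\Phi(k)$ and taking
real parts, we get
\begin{equation}\label{eq:atmax}
-m\norm B\le\int_{S^2}b\,\Big\{\re\frac{\Phi_+\Phi_-}{\Phi(k)}-1\Big\}\,d\sigma .
\end{equation}
By maximality, $|\Phi_\pm|/|\Phi(k)|\le\omega(k)/\omega_\pm\le(|k|/|k_\pm|)^m$.
Recall also that $|\Phi|\le1$. For $\theta>\pi/2$ we apply the maximality bound
to $\Phi_-$ and find that the braces are at most $2^{m/2}$. For $\theta\le\pi/2$
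we apply it to $\Phi_+$ and find that they are at most
\[
|\Phi_-|\cos^{-m}\tfrac\theta2-1\le\big(\cos^{-m}\tfrac\theta2-1\big)-(1-|\Phi_-|).
\]
Since $\cos^{-m}\frac\theta2-1=O(\theta^2)$, inequality \eqref{eq:atmax} yields
\begin{equation}\label{eq:damping}
\int_{\theta\le\pi/2}b\,(1-|\Phi_-|)\,d\sigma\le C_m ,
\end{equation}
with $C_m$ independent of $\delta$.

The covariance is positive definite, so there are $c,r>0$ with
$1-|\Phi(\xi)|\ge c|\xi|^2$ for $|\xi|\le r$. If $\theta\le r/|k|$, then
$|k|\theta/\pi\le|k_-|\le r$. By \eqref{eq:sing}, once $|k|$ exceeds a constant
depending only on $b$ and $r$, the left side of \eqref{eq:damping} is at least
\[
c'|k|^2\int_0^{r/|k|}\theta^{1-2s}\,d\theta=c''|k|^{2s}.
\]
Hence $|k|\le R_m$ with $R_m$ independent of $\delta$. It follows that
$\omega|\Phi|\le R_m^m$ on $\R^3$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
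The pair $(\bar\beta,\bar N)$ is given by Lemma~\ref{lem:eigen}. Take $f$ from
Proposition~\ref{pro:exist} with $J=2$, and let $f_{st}$ be its image under
$v\mapsto\sqrt K\,v$. The collision rule commutes with dilations and
translations, so $f_{st}$ satisfies \eqref{eq:stat} and \eqref{eq:moments}.

Formula \eqref{eq:selfsim} means $f_t=(X_t)_\#f_{st}$ with
$X_t(v)=e^{\bar\beta t}v+e^{-tA}U$. Since
$\partial_tX_t+AX_t=e^{\bar\beta t}Bv$, for $\psi\in C_b^2$ we have
\[
\frac d{dt}\pair\psi{f_t}+\pair{Av\cdot\nabla\psi}{f_t}
=\pair{Bv\cdot\nabla(\psi\circ X_t)}{f_{st}}
=\pair{\psi\circ X_t}{Q(f_{st},f_{st})}=\pair\psi{Q(f_t,f_t)} .
\]
Thus $(f_t)$ is a weak solution. If $K=0$, then $f_{st}=\delta_0$. If $K>0$,
Proposition~\ref{pro:smooth} shows that $f_{st}$, and hence $f_t$, has a
probability density lying in every $H^m$.
\end{proof}

\subsection{Stability and uniqueness}

Fix a weak solution, and let $\varphi$ and $\Sigma_t$ be as in
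Lemma~\ref{lem:weak}. By \eqref{eq:gap}, $\Sigma_t=K\bar N+O(e^{-2\kappa t})$,
and $K\ge0$ because $\Sigma_t$ is positive semidefinite. Let $f_{st}$ be the
profile constructed above for this $K$, and let $\Phi=\F[f_{st}]$. Define
\[
q(t,k):=\tfrac12(\Sigma_t-K\bar N)k\cdot k,\qquad w:=\varphi-\Phi+q .
\]
The function $w$ and its first two derivatives in $k$ vanish at $k=0$. By
Lemma~\ref{lem:weak}, uniformly on bounded time intervals,
\begin{equation}\label{eq:ends}
w=o(|k|^2)\quad\text{as }k\to0,\qquad w=O(|k|^2)\quad\text{as }|k|\to\infty .
\end{equation}
By \eqref{eq:quad} we have $\D q=\Lin q$. Adding this to the difference of
\eqref{eq:fourier} and \eqref{eq:statF}, we get
\begin{equation}\label{eq:w}
\D w=\int_{S^2}b\,\{\varphi_-w_++\Phi_+w_--w+H\}\,d\sigma,\qquad
H:=q_+(1-\varphi_-)+q_-(1-\Phi_+).
\end{equation}
Both $\tilde f_t$ and $f_{st}$ are centred and have bounded covariances. Hence
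$|1-\varphi(t,\xi)|+|1-\Phi(\xi)|\le C|\xi|^2$, and for some $C_0>0$
\begin{equation}\label{eq:H}
|H|\le C_0e^{-2\kappa t}|k_+|^2|k_-|^2 .
\end{equation}

\begin{pro}\label{pro:compare}
Let $\eta>0$, $\Gamma>2C_0$ and
$W(t,k):=\eta\,q_{\bar N}(k)+\Gamma e^{-\kappa t/2}|k|^4$. If $|w(0,k)|<W(0,k)$
for all $k\ne0$, then $|w(t,k)|<W(t,k)$ for all $t\ge0$ and $k\ne0$.
\end{pro}

\begin{proof}
By \eqref{eq:ends}, the set of $(t,k)$ with $t\le T$, $k\ne0$ and $|w|\ge W$ is
compact. Suppose it is nonempty for some $T$, and take a point $(t,k)$ in it with
minimal $t$. Then $t>0$, and $|w(t,\cdot)|\le W(t,\cdot)$ on $\R^3$ with equality
at $k$. At this point $w\ne0$, $\nabla(|w|-W)=0$ and $\partial_t(|w|-W)\ge0$.
Multiply \eqref{eq:w} by $\bar w/|w|$ and take real parts. Using
$|\varphi|,|\Phi|\le1$, then \eqref{eq:H} and \eqref{eq:kpm}, we obtain
\[
\D W\le\D|w|\le\int_{S^2}b\,\{W_++W_--W+|H|\}\,d\sigma
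\le\Lin W+\kappa C_0e^{-2\kappa t}|k|^4 .
\]
On the other hand, \eqref{eq:quad}, \eqref{eq:L} and $4\norm B\le\kappa$ give
\[
\D W-\Lin W\ge\Big(-\frac\kappa2-4\norm B+2\kappa\Big)\Gamma e^{-\kappa t/2}|k|^4
\ge\frac\kappa2\,\Gamma e^{-\kappa t/2}|k|^4 .
\]
This contradicts $\Gamma>2C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
\textit{Step 1: convergence.} Call $(\eta,\Gamma)$ admissible if the hypotheses of
Proposition~\ref{pro:compare} hold. For such a pair,
$|\varphi-\Phi|\le\min(2,|q|+W)$. Since $\min(2,a)\le\sqrt{2a}$ for $a\ge0$, we get
\begin{equation}\label{eq:final}
d_2(\tilde f_t,f_{st})\le Ce^{-2\kappa t}+\eta+\sqrt{2\Gamma}\,e^{-\kappa t/4}
\qquad\text{for all }t\ge0,
\end{equation}
with $C$ independent of $\eta$ and $\Gamma$. By \eqref{eq:ends} at $t=0$, every
$\eta>0$ belongs to an admissible pair. Therefore $d_2(\tilde f_t,f_{st})\to0$.

\textit{Step 2: the rate.} Let $f_0\in\PrM_p$ with $p>2$. The bound
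$|e^{-ix}-1+ix+x^2/2|\le|x|^{p_*}$ shows that, for every $\rho\in(0,1]$,
\[
|w(0,k)|\le C|k|^{p_*}\le C\big(\rho^{p_*-2}|k|^2+\rho^{p_*-4}|k|^4\big).
\]
Thus $(\eta,\Gamma)=(C'\rho^{p_*-2},C'\rho^{p_*-4})$ is admissible, with a
constant $C'$ independent of $\rho$. Given $t$, choose
$\rho=e^{-\kappa t/(2p_*)}$. Each term in \eqref{eq:final} is then
$O(e^{-\lambda t})$.

\textit{Step 3: uniqueness.} Let $g\in\PrM_2$ have the moments
\eqref{eq:moments}, and suppose that \eqref{eq:selfsim} with $g$ in place of
$f_{st}$ is a weak solution. For this solution $\tilde f_t=g$ and
$\Sigma_t=K\bar N$ for all $t$. Step 1 gives $d_2(g,f_{st})=0$, so $g=f_{st}$.
\end{proof}

\subsection{Higher moments}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Apply Proposition~\ref{pro:exist} with $J=\lceil M/2\rceil$. As in the proof of
(i), a dilation of the resulting solution is a profile in
$\PrM_{2J}\subset\PrM_M$ with the moments \eqref{eq:moments}. By the uniqueness
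in (ii), it equals $f_{st}$.
\end{proof}

\end{document}
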